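\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tL}{\widetilde\Lambda}

\begin{document}

\title{Closed Leaves and Free Subgroups\\ for Groups of Surface Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study groups of $C^3$ diffeomorphisms of a closed surface that preserve a compact topological lamination but no probability measure on it. Unless the lamination is a minimal foliation of the torus, we prove that all its minimal sets are closed curves and that the group contains a non-abelian free subgroup. This settles, for actions with an invariant lamination on any closed surface other than the torus, Ghys's conjectured alternative between invariant measures and free subgroups. The proof uses a transverse measure, the Lyapunov exponents of a random walk, and Schwartz's distortion estimate.
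\end{abstract}

\section{Introduction}

A homeomorphism or a flow on a compact space always has an invariant probability measure, and much of its long time behaviour can be read from such measures. When a group $\Gamma$ acts on a compact space, there may be no Borel probability measure $m$ with
\begin{equation}\label{inv}
g_*m=m\quad\text{for all } g\in\Gamma .
\end{equation}
The standard examples come from free groups, and Margulis \cite{Ma} proved that on the circle a free subgroup is always present. It is convenient to name this property.

\begin{defi}
An action of $\Gamma$ on a compact space satisfies the Ghys alternative if (\ref{inv}) holds for some probability measure $m$, or $\Gamma$ contains a non-abelian free subgroup.
\end{defi}

Ghys conjectured that every smooth action on a compact manifold satisfies this alternative (see Fisher \cite{Fi}). Versions of Margulis's theorem are known for dendrites (Duchesne and Monod \cite{DM}), for locally monotone actions on compact subsets of the line (Malicet and Militon \cite{MM}) and for regular curves (see Shi, Wang and Yu \cite{SWY} and the references there). As far as we know, the conjecture is open on every closed surface.

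Actions which preserve a lamination show a difficulty that these spaces do not have. A lamination may contain uncountably many parallel arcs. The group may contract these arcs while it preserves a measure transverse to them. Then it cannot contract any open piece of the lamination to a point, and such a contraction is the starting point of the usual ping-pong argument. Many groups of homeomorphisms act along the leaves of a lamination, among them the simple left-orderable groups of Matte Bon and Triestino \cite{MBT}. The classification of stationary measures on surfaces by Brown and Rodriguez Hertz \cite{BRH} gives no information here, since it assumes non-zero exponents and sets aside non-random stable directions.

For flows, the corresponding picture is classical. After the work of Poincar\'e, Bendixson and Denjoy \cite{De}, Schwartz \cite{Sc} proved that a minimal set of a $C^2$ flow on a closed surface is a point, a closed orbit or the whole torus. A smooth diffeomorphism, on the other hand, can preserve a nowhere dense lamination without closed leaves, as Plykin's attractor on the sphere shows \cite{Pl}. We prove that Schwartz's conclusion returns as soon as the group has no invariant probability measure, and we deduce the Ghys alternative from it. The lamination is only assumed to be topological; its smoothness is obtained in the proof. This is not the whole conjecture for surfaces. We do not treat actions without an invariant lamination, or minimal foliations of the torus.

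Section 2 fixes the terminology and gives an example which shows that our result on closed leaves fails in class $C^{1+\alpha}$. Section 3 contains the theorem and its proof. We first pass to a subgroup which moves every point along its own leaf. A random walk on this subgroup produces an element with a contracting fixed point on a leaf, and near that point the lamination turns out to lie in a $C^2$ strong stable foliation. Schwartz's argument then rules out a Cantor set of leaves, and Margulis's theorem deals with the closed leaves.

\section{The notion of invariant laminations and an example}

Throughout, $M$ is a closed connected smooth surface.

\begin{defi}
A lamination is a non-empty compact set $\Lambda\subset M$ with a covering by boxes. A box is an open set $B\subset M$ with a homeomorphism $(u,t):B\to(-1,1)^2$ which sends $\Lambda\cap B$ onto a product $(-1,1)\times T_B$. The arcs $\{t=\mathrm{const}\}$ of $\Lambda\cap B$ are called plaques, and two plaques are required to meet in a relatively open subset of each. A leaf is a maximal union of plaques joined by finite chains of overlapping plaques. A group of homeomorphisms of $M$ preserves $\Lambda$ if its elements map $\Lambda$ onto itself and leaves onto leaves.
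\end{defi}

A sublamination is a non-empty closed union of leaves. It is minimal if all its leaves are dense in it. A minimal lamination is either a single closed leaf, or a foliation of all of $M$, or has perfect, nowhere dense sets $T_B$. In the last case it is called \emph{exceptional}. The minimal set of a Denjoy flow, Plykin's attractor and every minimal geodesic lamination other than a closed geodesic are exceptional.

We use the following standard facts (see \cite{HH}). The correspondence between the plaques of two overlapping boxes is locally monotone, because a plaque separates its box. Compositions of these correspondences along a leaf are the holonomy maps. A homeomorphism preserving $\Lambda$ carries boxes to boxes. By Kneser's theorem, if $M$ has a foliation without closed leaves, then $M$ is the torus and the foliation is the suspension of a circle homeomorphism; in particular it has exactly one minimal sublamination.

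A \emph{transverse measure} is a family of locally finite measures on the sets $T_B$ which is invariant under holonomy. A group preserving $\Lambda$ acts linearly on the cone of transverse measures. On an exceptional lamination, a non-zero transverse measure has full support and no atoms.

Now consider an example. Let $H:\R\to\R$ be a lift of an orientation preserving circle diffeomorphism. Take a smooth function $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and put
\[
H_u=(1-\beta(u))\,\mathrm{id}+\beta(u)H\quad(0\le u\le1),\qquad H_{u+1}=H_u\circ H\quad(u\in\R).
\]
The map $\Psi(u,t)=(u,H_u(t))$ is as smooth as $H$. It conjugates $(u,t)\mapsto(u+1,H^{-1}t)$ and $(u,t)\mapsto(u,t+1)$ to the two unit translations. Hence, if $\gamma:\R\to\R$ is a lift of an element of $PSL_2(\Z)$ acting on the circle, then
\begin{equation}\label{ex}
\Psi\circ(\gamma\times\mathrm{id})\circ\Psi^{-1}
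\end{equation}
descends to $\R^2/\Z^2$. The maps (\ref{ex}) form a group $\Gamma$ which preserves the image of each line $\Psi(\R\times\{t\})$. It has no invariant probability measure, for the projection of one to the $u$-circle would be invariant under $PSL_2(\Z)$.

If $H$ is the identity, then $\Gamma$ is a smooth group preserving a foliation by closed curves. If $H$ is an irrational translation, then $\Gamma$ is a smooth group preserving a minimal foliation. Finally, for any $\alpha<1$ we may take for $H$ a Denjoy example of class $C^{1+\alpha}$ \cite{He}. Then $\Gamma$ is a group of $C^{1+\alpha}$ diffeomorphisms which preserves an exceptional lamination and no probability measure. We shall see that this last behaviour is impossible in class $C^3$.

\section{The existence of closed leaves and free subgroups}

We work under three conditions.

\medskip
\noindent\textbf{Condition (i)} \emph{$\Gamma$ is a group of $C^3$ diffeomorphisms of $M$ which preserves a lamination $\Lambda$.}

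\medskip
\noindent\textbf{Condition (ii)} \emph{There is no $\Gamma$-invariant probability measure on $\Lambda$.}

\medskip
\noindent\textbf{Condition (iii)} \emph{$\Lambda$ is not a minimal foliation of the torus.}

\medskip
The group need not be finitely generated, and the leaves need not be differentiable.

\begin{thm}\label{main}
Assume Conditions (i), (ii) and (iii). Then every minimal sublamination of $\Lambda$ is a closed leaf, and $\Gamma$ contains a non-abelian free subgroup.
\end{thm}

\begin{cor}
On a closed surface other than the torus, every group of $C^3$ diffeomorphisms which preserves a lamination satisfies the Ghys alternative.
\end{cor}

The corollary is immediate. We list the known results on which the proof of the theorem depends. In (B) and (C), $\mu$ is a finitely supported probability measure on $\mathrm{Diff}^2(M)$, the maps $s_1,s_2,\dots$ are independent with law $\mu$, and $g_n=s_n\cdots s_1$. Moreover $\nu$ is an ergodic stationary measure, stationary meaning that $\nu=\sum_s\mu(s)s_*\nu$.

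\begin{itemize}
\item[(A)] (Margulis \cite{Ma}) A group of homeomorphisms of the circle without non-abelian free subgroups preserves a probability measure.
\item[(B)] (Crauel \cite{Cr}, Avila and Viana \cite{AV}) If no Lyapunov exponent of $\nu$ is negative, then $s_*\nu=\nu$ for every $s$ in the support of $\mu$.
\item[(C)] (Stable manifold theorem \cite[Chapter III]{LQ}) Suppose that $\nu$ has a negative exponent. For $\nu$-almost every $x$, almost surely, there are an embedded open $C^1$ disc $W\ni x$ of dimension $1$ or $2$ and constants $C,c>0$ such that $g_n$ multiplies intrinsic distances in $W$ by at most $Ce^{-cn}$, for all $n\ge0$.
\item[(D)] (Atkinson \cite{At}) The Birkhoff sums $S_n$ of an integrable real function of mean zero over an ergodic probability preserving system satisfy $\liminf|S_n|=0$ almost surely.
\item[(E)] ($C^r$ section theorem \cite[\S3]{HPS}) Consider a $C^2$ map of $\R^2\times[-1,1]$ into itself, with bounded derivatives, which covers a diffeomorphism $h$ of $\R^2$ and contracts the fibres by a factor $k<1$. Suppose that $h^{-1}$ also has bounded derivatives up to order two and that $k\,\mathrm{Lip}(h^{-1})^2<1$. Then the unique invariant section is $C^2$.
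\end{itemize}

We shall replace the group by a subgroup several times. The first lemma is the standard tool for this.

\begin{lem}\label{sub}
Suppose that a group $G$ acts on a compact metric space without an invariant probability measure. Then the same holds for some finitely generated subgroup of $G$. It also holds for a subgroup $G'$ in each of the following cases: $G'$ has finite index; $G'$ is the kernel of a homomorphism to an abelian group; $G$ is finitely generated and the Schreier graph of $G/G'$ has polynomial growth.
\end{lem}

\begin{proof}
The probability measures fixed by a given element form a closed subset of a compact set, so the first claim follows from the finite intersection property. In each of the three cases $G/G'$ carries a $G$-invariant mean $\mathfrak m$. In the third, a subsequence of the balls is a F\o lner sequence. If $m$ were $G'$-invariant, then
$\psi\mapsto\mathfrak m\big(gG'\mapsto\int\psi\,d(g_*m)\big)$
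would define a $G$-invariant probability measure.
\end{proof}

Until Theorem \ref{exc}, the letter $\Lambda$ denotes a nowhere dense lamination without closed leaves. Each $T_B$ is then totally disconnected. By compactness, every leaf meets one of finitely many arcs of the form $\{u=0,\ a\le t\le b\}$ with endpoints outside $\Lambda$. We may take these arcs disjoint: of each arc, keep only finitely many short subarcs around the compact set of points whose leaves miss the earlier arcs.

Let $\tL$ be the double cover of $\Lambda$ whose points are the points of $\Lambda$ with an orientation of their leaf, and let $\sigma$ be the involution which reverses the orientation. Homeomorphisms preserving $\Lambda$ act on $\tL$. Let $\Sigma\subset\tL$ be the set lying over the chosen arcs. Every half-leaf meets the arcs, since its limit set is a sublamination. Following the oriented leaves therefore defines a first return homeomorphism
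\[
f:\Sigma\to\Sigma,\qquad \sigma f\sigma=f^{-1},
\]
without periodic points. We identify $\tL$ with the suspension of $f$ and write $\Phi^r$, $r\in\R$, for the suspension flow. Transverse measures correspond to the finite measures on $\Sigma$ invariant under $f$ and $\sigma$. A non-zero one exists: take $m+\sigma_*m$ with $m$ invariant under $f$.

Placing two copies of each arc side by side, we regard $\Sigma$ as a compact subset of $\R$. By an interval of $\Sigma$ we mean its intersection with a real interval. Since $f$ and $f^{-1}$ are locally monotone, there is a partition
\begin{equation}\label{part}
\Sigma=P_1\cup\dots\cup P_k
\end{equation}
into open and closed intervals of $\Sigma$, as short as we like, such that $f$ maps each $P_i$ monotonically onto an interval of $\Sigma$. The next lemma is a form of the classical finiteness theorem for invariant measures of surface flows and interval exchanges (Katok \cite{Ka}).

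\begin{lem}\label{fin}
$\Lambda$ has finitely many minimal sublaminations. If $\Lambda$ is minimal, then every point of $\Sigma$ is recurrent under $f$, and the cone of transverse measures has a finite, non-zero number of extreme rays.
\end{lem}

\begin{proof}
Let $V$ be the real linear span of the $f$-invariant probability measures carried by minimal sets of $f$. These measures have no atoms. We show that $m\mapsto(m(P_1),\dots,m(P_k))$ is injective on $V$.

Suppose that $m(P_i)=0$ for all $i$, and put $F(z)=m((-\infty,z])$. This function is continuous. The intervals $f(P_i)$ also form a partition of $\Sigma$ into sets of $m$-measure zero. Hence, for $z\in P_i$, we have $F(fz)=F(z)$ if $f$ increases on $P_i$, and $F(fz)=-F(z)$ if it decreases. So $|F|$ is constant on each minimal set. Write $m=\sum m_j$, with the $m_j$ carried by finitely many disjoint minimal sets $Y_j$. The restriction of $F$ to $Y_j$ is locally constant. Thus $m_j([z,z'])=m([z,z'])=0$ whenever $z,z'\in Y_j$ are close enough, and $m_j=0$.

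Therefore $\dim V\le k$. In particular $f$ has at most $k$ minimal sets, which gives the first claim. If $\Lambda$ is minimal and $Y$ is a minimal set of $f$, then $\Sigma=Y\cup\sigma Y$. So all points are recurrent and all transverse measures lie in $V$. Measures on distinct extreme rays are mutually singular, hence linearly independent.
\end{proof}

In the next four statements we suppose, in order to reach a contradiction, that $\Lambda$ is exceptional and that Conditions (i) and (ii) hold.

\begin{lem}\label{leafwise}
There are a non-zero transverse measure $\tau$ and a finitely generated subgroup $G\subset\Gamma$ with the following properties. The group $G$ preserves $\tau$, it has no invariant probability measure on $\Lambda$, and for every $g\in G$ there is a continuous function $\phi_g:\tL\to\R$ such that
\begin{equation}\label{disp}
gx=\Phi^{\phi_g(x)}x\quad\text{for all }x\in\tL .
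\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{fin}, a subgroup of finite index fixes the ray of some transverse measure $\tau\ne0$. It multiplies $\tau$ by a homomorphism to $(0,\infty)$. By Lemma \ref{sub} we may assume that $\Gamma$ preserves $\tau$ and has a finite symmetric generating set $S$.

Cover $\Lambda$ by finitely many boxes $B_i$, each relatively compact in a larger box. On $\Lambda\cap\overline B_i$ let $t_i(x)$ be the $\tau$-measure of the set of plaques of $B_i$ below $x$. As $\tau$ has full support, at most two plaques have the same value of $t_i$. For $s\in S$, near each point of $\Lambda\cap\overline B_i\cap s^{-1}\overline B_j$ we have
\[
t_j\circ s=\pm t_i+c
\]
for some constant $c$, because $s$ is locally monotone on plaques and preserves $\tau$. By compactness, finitely many constants $c_1,\dots,c_d$ suffice for all $s,i,j$.

Fix a leaf $L$ and a point $x\in L\cap B_i$. If $g$ has word length at most $n$ and $gx\in B_j$, then
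\[
t_j(gx)=\pm t_i(x)+n_1c_1+\dots+n_dc_d,\qquad n_l\in\Z,\ |n_l|\le n,
\]
where we include the identity in $S$ and take $n\ge1$. So $gx$ lies on one of $O(n^d)$ plaques, and the orbit of $L$ in the set of leaves has polynomial growth. By Lemma \ref{sub} there is a finitely generated subgroup $G$, without invariant probability measure on $\Lambda$, which preserves $L$, its orientations and its transverse orientations.

Let $g\in G$. Let $O\subset\tL$ be the open set of points near which (\ref{disp}) holds for some continuous function. If $x$ lies over $L$, then $gx=\Phi^rx$ for some $r$. Near $x$, the map $\Phi^{-r}g$ induces an increasing homeomorphism on the plaques which preserves $\tau$ and fixes the plaque of $x$. It therefore fixes each nearby plaque that is determined by its $\tau$-coordinate. These plaques are dense, so it fixes all nearby plaques. Thus $x\in O$.

The set $O$ is invariant under $\Phi$. Indeed $g$ maps the orbit segment from $z$ to $\Phi^rz$ onto an orbit segment whose signed length $\psi(z)$ is continuous in $z$, and then
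\[
g\Phi^rz=\Phi^{\phi_g(z)+\psi(z)-r}(\Phi^rz).
\]
The complement of $O$ projects to a closed union of leaves which misses $L$, so it is empty. Since $\Phi$ has no closed orbits, the local functions agree on overlaps and define $\phi_g$.
\end{proof}

By (\ref{disp}), $G$ acts on each orbit of $\Phi$ by increasing homeomorphisms of $\R$, and $\phi_{gh}=\phi_g\circ h+\phi_h$. Let $\mu$ be the uniform measure on a finite symmetric generating set of $G$, and let $g_n=s_n\cdots s_1$ be the random walk. The use of symmetry in the next lemma is taken from Deroin, Kleptsyn, Navas and Parwani \cite{DKNP}.

\begin{lem}\label{rec}
Let $\nu$ be an ergodic stationary probability measure on $\tL$. Then every orbit of $\Phi$ has $\nu$-measure zero. For $\nu$-almost every $x$, almost surely,
\begin{equation}\label{return}
\liminf_{n\to\infty}|\phi_{g_n}(x)|=0 .
\end{equation}
\end{lem}

\begin{proof}
An orbit of positive measure has full measure, by ergodicity. Identify it with $\R$ and put $h(x)=\nu((-\infty,x])$. Stationarity and the symmetry of $\mu$ give $h(x)=\sum_s\mu(s)h(sx)$. A bounded harmonic function is constant almost everywhere for an ergodic stationary measure. The distribution function of $\nu$ can be $\nu$-almost everywhere constant only if $\nu$ is a point mass. That point is then fixed by $G$, which is impossible.

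By the ergodic theorem, $\phi_{g_n}(x)/n$ converges almost surely to the constant $\sum_s\mu(s)\int\phi_s\,d\nu$. Now $\phi_g(x)>0$ if and only if $\phi_{g^{-1}}(x)<0$, and $g_n$ has the same law as $g_n^{-1}$. Hence $\phi_{g_n}(x)$ is positive and negative with the same probability. The constant is therefore zero, and (D) gives (\ref{return}).
\end{proof}

\begin{lem}\label{fixed}
Let $K\subset\Lambda$ be a non-empty closed $G$-invariant set. There are $p\in K$, $g\in G$ and a $C^1$ arc $I$ which is a neighbourhood of $p$ in its leaf, such that $gp=p$, $gI\subset I$ and $g$ multiplies lengths on $I$ by at most $1/2$.
\end{lem}

\begin{proof}
Choose an ergodic stationary measure $\nu$ on the preimage of $K$ in $\tL$. Its projection to $K$ is ergodic, stationary and not invariant. By (B) it has a negative exponent. Only countably many leaves contain a plaque which is isolated on one side in its box, and these leaves have measure zero by Lemma \ref{rec}. So we can fix a point $\tilde x$, lying over $x\in K$, and a path $(g_n)$ such that (C) and (\ref{return}) hold and the plaque of $x$ is accumulated by plaques on both sides. Let $W$ be the disc given by (C).

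For a small compact connected set $Z$ which meets $\Lambda$, let $\tau(Z)$ be the measure of the set of plaques that $Z$ meets in a box $B_i\supset Z$. By compactness there is $\varepsilon>0$ such that, when $\operatorname{diam}Z<\varepsilon$, this number does not depend on the box and $\tau(sZ)=\tau(Z)$ for each generator $s$. Since $\tau$ has no atoms, $\tau(Z)\to0$ uniformly as $\operatorname{diam}Z\to0$.

Take for $Z$ a closed disc around $x$ in $W$, so small that $\operatorname{diam}g_nZ<\varepsilon$ for all $n\ge0$. Then
\[
\tau(Z)=\tau(g_nZ)\longrightarrow0,
\]
so $\tau(Z)=0$. In a box around $x$, the set $t(Z)$ is an interval containing $t(x)$. Every non-degenerate interval containing $t(x)$ has positive $\tau$-measure, by the choice of $x$. Hence $Z$ lies in the plaque of $x$. It follows that $W$ has dimension one and that $Z$ is a neighbourhood of $x$ in its leaf.

Choose $r>0$ such that the projection $I$ of $\Phi^{[-r,r]}\tilde x$ lies in $Z$. By (\ref{return}), there are arbitrarily large $n$ with $|\phi_{g_n}(\tilde x)|<r/2$. For these $n$ the leaf arc $g_nI$ meets the projection of $\Phi^{[-r/2,r/2]}\tilde x$, and its length tends to zero. So for one of them $g=g_n$ maps $I$ into its interior and multiplies lengths on $I$ by at most $1/2$. The fixed point $p=\lim_jg^jx$ belongs to $K$.
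\end{proof}

We call a point of $\Lambda$ \emph{smooth} if it has a neighbourhood $U$ in $M$ and a $C^2$ submersion $\pi:U\to\R$ which is constant on every leaf arc contained in $U$.

\begin{prop}\label{smooth}
Every point of $\Lambda$ is smooth.
\end{prop}

\begin{proof}
The points which are not smooth form a closed $G$-invariant set. It is therefore enough to show that a point $p$ as in Lemma \ref{fixed} is smooth.

Let $\tilde p$ lie over $p$, and let $T\subset\tL$ be a local cross-section of $\Phi$ through $\tilde p$ which is a Cantor set. For small $\rho>0$ and $y\in T$, let $I_y\subset\Lambda$ be the projection of $\Phi^{[-\rho,\rho]}y$. Since $p$ attracts $I$,
\[
\phi_g(\Phi^{-\rho}\tilde p)>0>\phi_g(\Phi^{\rho}\tilde p).
\]
We shrink $T$ so that these inequalities hold with any $y\in T$ in place of $\tilde p$, and so that the arcs $I_y$ are disjoint. Then
\begin{equation}\label{trap}
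gI_y\subset I_y\quad\text{for all }y\in T,
\end{equation}
and each $I_y$ contains a fixed point of $g$. As $\rho$ and $T$ can be arbitrarily small, $p$ is not an isolated fixed point. Hence $Dg(p)$ has the eigenvalue $1$. Its other eigenvalue, in the direction of $I$, is some $\lambda\in(0,1/2]$.

Take a smooth chart at $p$ in which $Dg(p)=\mathrm{diag}(\lambda,1)$. By a cut-off we obtain a $C^3$ diffeomorphism $\hat g$ of $\R^2$ which equals $g$ near $p$, equals $\mathrm{diag}(\lambda,1)$ outside a compact set, and is as $C^1$-close to this linear map as we wish. The derivative of $\hat g^{-1}$ acts on the slopes in $[-1,1]$ by a $C^2$ fibre contraction whose factor is close to $\lambda$, and $\mathrm{Lip}(\hat g)$ is close to $1$. By (E) there is a nearly horizontal $\hat g$-invariant line field of class $C^2$. Its integral curves are graphs over the horizontal axis, and $\hat g$ multiplies lengths on them by at most $2/3$. Let $\pi(z)$ be the height at which the curve through $z$ meets the vertical axis. Then $\pi$ is a $C^2$ submersion and
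\begin{equation}\label{semi}
\pi\circ\hat g=\kappa\circ\pi
\end{equation}
for an increasing homeomorphism $\kappa$ of $\R$.

Choose $\rho$ and $T$ so small that $\hat g=g$ on all the arcs $I_y$. By (\ref{trap}), the set $A_y=\bigcap_{n\ge0}g^nI_y$ is a point or an arc, and $gA_y=A_y$. The map $\pi$ is injective on $A=\bigcup_yA_y$. Indeed, if $z,z'\in A$ and $\pi(z)=\pi(z')$, then $g^{-n}z$ and $g^{-n}z'$ lie on a common integral curve, at a distance bounded independently of $n$. So $|z-z'|=O((2/3)^n)$ and $z=z'$.

The intervals $\pi(A_y)$ are thus pairwise disjoint. All but countably many of them are single points $q_y$, and these points are fixed by $\kappa$. In any subset of $\R$, all but countably many points are accumulated by the set on both sides. Hence, for all but countably many $y\in T$, the point $q_y$ is a limit of fixed points of $\kappa$ from both sides. For such $y$, (\ref{semi}) shows that the sets
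\[
\kappa^n(\pi(I_y))=\pi(g^nI_y)
\]
shrink to $q_y$. But an orbit of $\kappa$ cannot cross a fixed point, so no orbit other than $\{q_y\}$ converges to $q_y$. Therefore $\pi$ is constant on $I_y$. These values of $y$ are dense in the Cantor set $T$, so $\pi$ is constant on every $I_y$. The interiors of the arcs $I_y$ cover a neighbourhood of $p$ in $\Lambda$, and $p$ is smooth.
\end{proof}

We can now exclude exceptional laminations. The estimate in the following proof is due to Schwartz \cite{Sc}. We give it in full, because the local foliations of Proposition \ref{smooth} need not agree outside $\Lambda$.

\begin{thm}\label{exc}
A group of $C^3$ diffeomorphisms of $M$ which preserves an exceptional lamination preserves a probability measure on it.
\end{thm}

\begin{proof}
Suppose not. By Proposition \ref{smooth}, each point of $\Lambda$ lies in a rectangular $C^2$ chart in which the leaves are horizontal. The intersection of $\Lambda$ with a horizontal segment of this chart is open and closed in the segment, so the chart is a box. Choose the arcs defining $\Sigma$ in such boxes. A holonomy map is locally a composition of finitely many horizontal projections between $C^2$ transversals. So if the partition (\ref{part}) is fine enough, $f|_{P_i}$ extends to a $C^2$ diffeomorphism $f_i$ defined on the $\delta$-neighbourhood of the convex hull of $P_i$. We take $\delta>0$ so small that this neighbourhood meets $\Sigma$ only in $P_i$, and $C$ so large that every $\log|f_i'|$ is $C$-Lipschitz.

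Let $a$ be an endpoint of a gap of the Cantor set $\Sigma$. The points $f^na$ are distinct and are all isolated on one side. Replacing $a$ by an iterate, we may assume that none of them, for $n\ge0$, is an extreme point of some $P_i$. Write $f^na\in P_{i_n}$. Then $f^na$ bounds a unique gap $J_n$, which lies in the hull of $P_{i_n}$, and $f_{i_n}(J_n)=J_{n+1}$. No gap occurs more than twice, so $\ell=\sum|J_n|<\infty$.

Put $F_n=f_{i_{n-1}}\circ\dots\circ f_{i_0}$ and $D_n=|F_n'(a)|$. On $J_0$ the function $\log|F_n'|$ varies by at most $C\ell$. Hence
\[
D_n\le e^{C\ell}\,\frac{|J_n|}{|J_0|},\qquad D:=\sum_{n\ge0}D_n<\infty .
\]
Choose $\rho>0$ with $2\rho D<\delta$ and $2\rho CD<\log2$, and let $U=[a-\rho,a+\rho]$. We claim that $F_n$ is defined on $U$ and
\begin{equation}\label{dist}
|F_n'|\le2D_n\quad\text{on }U
\end{equation}
for every $n$. This is clear for $n=0$. If it holds up to $n$, then $|F_j(z)-f^ja|\le2\rho D_j<\delta$ for $z\in U$ and $j\le n$. So $F_{n+1}$ is defined on $U$, and
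\[
\log\frac{|F_{n+1}'(z)|}{D_{n+1}}\le C\sum_{j\le n}2\rho D_j<\log2 .
\]
This proves (\ref{dist}).

By Lemma \ref{fin}, $a$ is recurrent. So there is $n\ge1$ with $D_n<1/4$ and $|f^na-a|<\rho/2$. Then $F_n$ is a contraction of $U$ into itself, and it equals $f^n$ on $U\cap\Sigma$. Its fixed point $\lim_jf^{nj}a$ lies in $\Sigma$ and is periodic for $f$, a contradiction.
\end{proof}

We return to an arbitrary lamination $\Lambda$ and turn to its closed leaves. Smoothness plays no part in the next two statements. If $L$ is a closed leaf, let $\eta$ be the holonomy around $L$, defined near the point $0\in T_B$ given by a plaque of $L$. If $L$ is one-sided we go around twice, so that $\eta$ is increasing.

\begin{lem}\label{near}
For $t\in T_B$ close to $0$, the closure of the leaf through $t$ contains a closed leaf. The leaf through $t$ is itself closed if and only if $\eta(t)=t$.
\end{lem}

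\begin{proof}
A fixed point of $\eta$ gives a closed leaf. If $\eta(t)\ne t$, then one of $\eta$ and $\eta^{-1}$ moves $t$ towards $0$. The iterates are then all defined and converge strictly monotonically to a fixed point. So the leaf through $t$ accumulates on a closed leaf and is not closed.
\end{proof}

\begin{prop}\label{closed}
Suppose that Conditions (i) and (ii) hold and that every minimal sublamination of $\Lambda$ is a closed leaf. Then $\Gamma$ contains a non-abelian free subgroup.
\end{prop}

\begin{proof}
The action and the lamination lift to the orientation cover of $M$ and the hypotheses persist, so we may assume that $M$ is orientable. Suppose that $\Gamma$ has no non-abelian free subgroup.

The union $\Lambda_c$ of the closed leaves is compact. Indeed, let $x_n\in\Lambda_c$ converge to $x$. The leaf of $x$ has a closed leaf $L$ in its closure, so it passes through a point $t$ in the range of Lemma \ref{near}. The leaves of the $x_n$ pass through points $t_n\to t$ with $\eta(t_n)=t_n$. Hence $\eta(t)=t$ and $x\in\Lambda_c$.

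By Lemma \ref{near}, the closed leaves passing near a closed leaf $L$ run once around an annular neighbourhood of $L$. The two outermost ones through a short closed transversal bound a thin closed annulus $N_L$, possibly reduced to $L$. It contains a neighbourhood of $L$ in $\Lambda_c$, and every closed leaf in $N_L$ is a core curve of it. Finitely many $N_L$ cover $\Lambda_c$; let $N$ be their union. A component of $M\setminus\Lambda_c$ is either an open annulus between two consecutive closed leaves in $N$, or one of the finitely many components of $M\setminus N$. Each of the latter is bounded by finitely many closed leaves. There are two cases.

(a) Some component of $M\setminus\Lambda_c$ is not an annulus. The leaves bounding such components form a finite non-empty $\Gamma$-invariant family. So a subgroup of finite index preserves a closed leaf.

(b) All the components are annuli. Then $M$ is a union of finitely many annuli glued along their boundaries, so it is a torus and the closed leaves are parallel. They are cyclically ordered like a closed subset $Y$ of the circle. Passing to a subgroup of index at most two, we may assume that $\Gamma$ preserves this order. Extend the action on $Y$ affinely over the gaps. By (A), the resulting circle action preserves a probability measure $m$. If $m$ has an atom or charges a gap, then some point of $Y$ has a finite orbit, and we conclude as in (a). Otherwise $m$ is carried by $Y$, the rotation number $g\mapsto m([y,gy))$ is a homomorphism to $\R/\Z$, and its kernel fixes every point of the support of $m$.

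In both cases Lemma \ref{sub} provides a subgroup which preserves a closed leaf and has no invariant probability measure on $\Lambda$. But (A), applied to the action on that leaf, gives such a measure. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Condition (iii) and Kneser's theorem, every minimal sublamination of $\Lambda$ is a closed leaf or is exceptional. Suppose that the union $E$ of the exceptional ones is not empty. Its closure $\overline E$ is a $\Gamma$-invariant sublamination. By Lemma \ref{near}, each closed leaf has a neighbourhood disjoint from $E$, so $\overline E$ has no closed leaves.

If $\overline E=M$, then Kneser's theorem shows that there is only one minimal sublamination. Then $E$ is closed and nowhere dense, which is absurd. Hence the boundary of $\overline E$ is a non-empty, nowhere dense, $\Gamma$-invariant lamination without closed leaves. By Lemma \ref{fin} it has finitely many minimal sublaminations, all of them exceptional. A subgroup of finite index in $\Gamma$ preserves one of them. This subgroup has an invariant probability measure on $\Lambda$ by Theorem \ref{exc}, contrary to Condition (ii) and Lemma \ref{sub}.

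Thus every minimal sublamination of $\Lambda$ is a closed leaf, and Proposition \ref{closed} gives a non-abelian free subgroup of $\Gamma$.
\end{proof}

\end{document}
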